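\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

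\begin{document}

\title[Optimal asymptotics for linear inviscid damping]{Optimal asymptotics to all orders for linear inviscid damping in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of the stream function for the two-dimensional Euler equations linearized at a smooth monotone shear flow in a periodic channel. Without embedded eigenvalues, and after removal of the growing modes, it splits into one interior profile and two wall profiles with no loss of derivatives. We also expand it to all orders, uniformly up to the walls and in the wave number, with time-independent coefficients and explicit boundary layer functions. For vorticity in $H^s$ the error is $O(t^{-s})$ in $H^1$, and the term of order $t^{-n}$ has size at most $t^{-n}\log^{n-2}t$. Both bounds are optimal. The expansion extends to flows with embedded eigenvalues exactly when these have finite order. In particular, it holds for every analytic flow with $b'>0$.
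\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main equations}
Let $b\in C^\infty([0,1])$ with $b'>0$, and linearize the Euler equations on $\mathbb T\times[0,1]$ at the shear flow $(b(y),0)$. The horizontal Fourier modes decouple. For $k\ge1$, the vorticity $\omega_k$ and the stream function $\psi_k$ solve
\begin{equation}\label{main}
\begin{cases}
\partial_t\omega_k+ikb\,\omega_k-ikb''\psi_k=0,\qquad \omega_k(0,y)=\omega_0(y),\\
(\partial_y^2-k^2)\psi_k=\omega_k,\qquad \psi_k(t,0)=\psi_k(t,1)=0.
\end{cases}
\end{equation}
Negative modes follow by conjugation. The generator is $-ikL_k$, where
\[
L_k=b-b''(\partial_y^2-k^2)^{-1}\quad\text{on }L^2(0,1).
\]
Real eigenvalues of $L_k$ lie in $(b(0),b(1))$ and are called embedded. Whenever we assert an expansion, $L_k$ has only finitely many eigenvalues in the upper half-plane. Their Riesz projections contribute to $\psi_k$ a finite sum $\psi_k^{\un}$ of growing modes. We study
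\[
\psi_k^c:=\psi_k-\psi_k^{\un},
\]
which equals $\psi_k$ for a spectrally stable flow.

\subsection{Background on inviscid damping and boundary effects}
The decay of the velocity near Couette flow goes back to Orr \cite{Orr} and Case \cite{Case}. Bedrossian and Masmoudi \cite{BM} proved its nonlinear counterpart. For general monotone flows in a channel, the optimal linear decay rates are due to Wei, Zhang and Zhao \cite{WZZ}. Jia \cite{Jia} found the leading term of the stream function, including the contribution of the walls. For non-monotone flows we refer to \cite{BoMo,BG,BCJ}.

The walls limit the regularity of the asymptotic state. Zillinger \cite{Z1,Z2} showed, for flows close to Couette, that they create logarithmic singularities, and he identified the critical Sobolev exponent $3/2$ for the vorticity. The recent nonlinear theorem of He, Iyer and Zhao \cite{HIZ} avoids this obstruction by assuming that the perturbation vanishes to infinite order at the walls.

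The closest work to ours is that of Lu \cite{Lu}, for monotone flows without embedded eigenvalues. It contains two results. Away from the walls, $t^2\psi_k$ is a sum of three oscillating profiles, which are bounded in $H^m$ when $\omega_0\in H^{m+3}$. Near a wall, for $\omega_0\in H^N$, there is an expansion with error $O(t^{-(N-1)}\log^{2(N-3)}t)$ in $H^1$. The coefficient of $t^{-n}$ in that expansion depends on time and is $O(\log^{2(n-2)}t)$ in $L^2$. We know of no later improvement of these results, and we give the optimal form of both.

Embedded eigenvalues change the dynamics. Ren and Zhang \cite{RZ} proved damping modulo the eigenspace for $b=\tanh y$. Li, Ren, Wang and Zhang \cite{LRWZ} separated the neutral mode from a decaying part for monotone flows on the line, and showed that multiple eigenvalues cause growth. We include embedded eigenvalues in the expansion to all orders.

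\subsection{Main results}
As in \cite{Jia,Lu}, we use the norms
\[
\norm{g}_{H^n_k}=\sum_{m=0}^nk^{n-m}\norm{\partial_y^mg}_{L^2(0,1)}.
\]
For real $s$ we define $H^s_k$ by interpolation. Unless $k$ is said to be fixed, implicit constants depend only on $b$ and on the regularity indices. Put
\[
\rho(t,y)=\min\{1,\;k\min(y,1-y)+t^{-1}\}.
\]
For $j\in\{0,1\}$, let $\phi^j\in H^1(0,1)$ solve
\[
(b-b(j))(\partial_y^2-k^2)\phi^j=b''\phi^j,\qquad \phi^j(j)=1,\quad\phi^j(1-j)=0.
\]
This solution exists and is unique by Proposition \ref{lap}.

\begin{theorem}\label{profiles}
Assume that $L_k$ has no embedded eigenvalues and that $\omega_0\in H^2$. There are functions $\alpha,\beta^0,\beta^1$, linear in $\omega_0$, such that for $t\ge1$ and $y\in[0,1]$,
\begin{equation}\label{three}
\psi_k^c=\frac{1}{k^2t^2}\Big(e^{-ikb(y)t}\alpha(t,y)+e^{-ikb(0)t}\beta^0(t,y)+e^{-ikb(1)t}\beta^1(t,y)\Big).
\end{equation}
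For every integer $N\ge2$, every $\sigma\in[1,3/2)$ and each $g\in\{\alpha,\beta^0,\beta^1\}$,
\begin{equation}\label{threebound}
\sum_{m=0}^Nk^{N-m}\norm{\rho^{(m-\sigma)_+}\partial_y^mg(t)}_{L^2}\lesssim\norm{\omega_0}_{H^N_k}.
\end{equation}
As $t\to\infty$, $\alpha$ converges in $L^2$, and $\beta^j\to\omega_0(j)b'(j)^{-2}\phi^j$ in $L^2$.
\end{theorem}

\begin{remark}
The weight $\rho$ is bounded below on compact subsets of $(0,1)$. There \eqref{threebound} controls the profiles in $H_k^N$ by $\norm{\omega_0}_{H_k^N}$, whereas \cite[Theorem 1.1]{Lu} uses $\norm{\omega_0}_{H_k^{N+3}}$. Even the two derivatives usually lost through the Orr mechanism are recovered. The reason is that the transiently amplified part of the solution oscillates slowly in $y$, so it can be placed in a profile with constant phase.
\end{remark}

The full expansion uses functions that do not depend on $b$, $k$ or $\omega_0$. For $t>0$, $z\in\R$ and integers $p\ge0$, define
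\begin{equation}\label{special}
\begin{split}
\Lambda_p(t)&=\frac{d^p}{d\eps^p}\Big|_{\eps=0}\frac{t^{-\eps}}{\Gamma(1-\eps)},\\
G_p(t,z)&=\Lambda_p(t)-iz\int_0^t\Lambda_p(t-\tau)e^{-iz\tau}\,d\tau,\\
K_p(t,z)&=\Lambda_{p+1}(t)+\int_0^t\Lambda_p(t-\tau)\frac{1-e^{-iz\tau}}{\tau}\,d\tau.
\end{split}
\end{equation}
Here $\Lambda_p$ is a polynomial in $\log t$ with leading term $(-\log t)^p$. The functions $G_p$ and $K_p$ are polynomials in $\log t$ whose coefficients are entire functions of $tz$. They describe a layer of width $1/t$ around $z=0$. Note that $G_0=e^{-izt}$. We write $z_j=k(b(y)-b(j))$.

\begin{theorem}\label{expansion}
Assume that $L_k$ has no embedded eigenvalues. Let $N\ge1$ be an integer and $\omega_0\in H^N$. For $t\ge1$ and $y\in[0,1]$,
\begin{equation}\label{exp}
\psi_k^c=\sum_{n=2}^{N+1}\frac{\Psi_n(t,y)}{(kt)^n}+\cE_N(t,y),
\end{equation}
where
\begin{equation}\label{Psi}
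\begin{split}
\Psi_n=e^{-ikb(y)t}\alpha_n(y)+\sum_{j=0,1}e^{-ikb(j)t}\Big[&\sum_{p=0}^{n-2}\big(\beta^j_{n,p}(y)\log^pt+\gamma^j_{n,p}(y)K_p(t,z_j)\big)\\
&+\sum_{p=1}^N\eta^j_{n,p}(y)\,\partial_t^{(p+1-n)_+}G_p(t,z_j)\Big].
\end{split}
\end{equation}
The coefficients are independent of $t$ and linear in $\omega_0$, and the following holds.
\begin{enumerate}
\item For every real $s\in[N,N+1]$,
\begin{equation}\label{rem}
\norm{\cE_N(t)}_{H^1_k}\lesssim k^{-1}(kt)^{-s}\norm{\omega_0}_{H^s_k}.
\end{equation}
\item Each coefficient $g$ of $\Psi_n$ satisfies $\norm{g}_{H^m_k}\lesssim k^{m+n-2-N}\norm{\omega_0}_{H^N_k}$. Here $m\le N+2-n$ if $g=\alpha_n$, and $m$ is arbitrary otherwise. Moreover,
\begin{equation}\label{Psibound}
\norm{\Psi_n(t)}_{L^2}\lesssim(1+\log t)^{n-2}k^{n-2-N}\norm{\omega_0}_{H^N_k}.
\end{equation}
\item For fixed $k$ there are $A_n\in H^{N+2-n}_{\rm loc}(0,1)$ and $B^j_{n,p}\in C^\infty(0,1)$ such that, in $H^1_{\rm loc}(0,1)$,
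\begin{equation}\label{outer}
\psi_k^c=\sum_{n=2}^{N+1}\frac1{(kt)^n}\Big[e^{-ikb(y)t}A_n+\sum_{j=0,1}e^{-ikb(j)t}\sum_{p=0}^{n-2}B^j_{n,p}\log^pt\Big]+O(t^{-N}).
\end{equation}
The coefficient of the highest logarithm is
\begin{equation}\label{toplog}
B^j_{n,n-2}=(n-1)\,(n-1)!\,\frac{\omega_0(j)}{b'(j)^2}\Big(\frac{ib''(j)}{b'(j)^2}\Big)^{n-2}\phi^j .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.3]{Lu}, the error gains a full power of $t$ and has no logarithm, the exponent of the logarithm in \eqref{Psibound} is halved, and the dependence on time is explicit. If $\omega_0$ is smooth and $\omega_0(j)b''(j)\ne0$, then \eqref{toplog} shows that the exponent $n-2$ is attained for every $n$. The coefficients in \eqref{Psi} may depend on $N$, because sufficiently mild wall singularities are absorbed into $\alpha_n$.
\end{remark}

We next remove the spectral assumption. For $\im c>0$, let $\phi(y,c)$ solve
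\[
(b-c)(\partial_y^2-k^2)\phi=b''\phi,\qquad \phi(0,c)=0,\quad\partial_y\phi(0,c)=1,
\]
and set $W_k(c)=\phi(1,c)$. Near an embedded eigenvalue $c_*$, the function $W_k$ is smooth up to the real axis and vanishes at $c_*$; see Proposition \ref{local}. Its order of vanishing $r(c_*)$ is called the \emph{order} of $c_*$. For $l\ge1$ put $J_l=(\partial_t+iz)\mathcal I^{l-1}K_0$, where $\mathcal Ig(t)=\int_0^tg$.

\begin{theorem}\label{embedded}
Fix $k$, and assume that $L_k$ has embedded eigenvalues.
\begin{enumerate}
\item If they all have finite order, there are finitely many of them. Let $r$ be the largest order, $N\ge1$ and $\omega_0\in H^{N+r}$. Then \eqref{exp}--\eqref{Psi} hold after adding
\begin{equation}\label{embterm}
\sum_{c_*}e^{-ikc_*t}\sum_{l=1}^{r(c_*)}\Big[f_{c_*,l}(y)\,t^{l-1}+g_{c_*,l}(y)\,J_l\big(t,k(b(y)-c_*)\big)\Big]
\end{equation}
to the right side of \eqref{exp}. We have $\alpha_n\in H^{N+2-n}$, all other coefficients belong to $C^\infty([0,1])$, and
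\begin{equation}\label{rememb}
\norm{\cE_N(t)}_{H^1}\lesssim t^{-N-1/2}\norm{\omega_0}_{H^{N+r}}.
\end{equation}
\item If one of them has infinite order, no such expansion holds. More precisely, for some smooth $\omega_0$, $\psi_k$ is not the sum of finitely many modes $t^le^{-ikct}g(y)$ and a function bounded polynomially in $L^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $b$ is analytic on $[0,1]$, all orders are finite. Indeed, integrating the Rayleigh equation along a path indented below $b^{-1}(c_*)$ continues $W_k$ holomorphically through $c_*$, and $W_k\not\equiv0$ because $L_k$ is bounded. So analytic flows need no spectral assumption.
\end{remark}

Finally, the weights and the error bounds cannot be improved.

\begin{theorem}\label{optimal}
Fix $b$ and $k$.
\begin{enumerate}
\item In Theorem \ref{profiles}, suppose that $\omega_0(j)b''(j)\neq0$ for some $j$. Then there is no decomposition \eqref{three} for which the left side of \eqref{threebound}, with $N=2$ and $\sigma=3/2$, stays bounded for all three profiles.
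\item Let $\eps(t)>0$ tend to zero as $t\to\infty$. In Theorem \ref{expansion} there is $\omega_0\in H^s$ for which no expansion of the stated form has error $O(\eps(t)t^{-s})$ in $L^2$. In Theorem \ref{embedded}(1) there is $\omega_0\in H^{N+r}$ for which no expansion of the stated form has error $O(\eps(t)t^{-N-1/2})$ in $L^2$. Here $\alpha_n\in H^{N+2-n}$ and the smooth coefficients may be chosen freely.
\end{enumerate}
\end{theorem}

The proofs rest on an exact description of the spectral density function. Solutions of the Rayleigh equation classically have the local form ``regular function plus regular solution times a logarithm''; see for instance \cite{BG}. We subtract this one logarithmic term. The singular potential then becomes a divided difference, and the rest of the solution satisfies a regular boundary value problem without loss of derivatives. Each wall and each embedded eigenvalue adds a correction of rank one with an explicit scalar singularity. We expand the resulting integrals with two merging singularities by an integration by parts scheme in the style of Bleistein \cite{Bl}.

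\section{Preliminary}

\subsection{Change of variables}
Extend $b$ smoothly to $\R$, with $\inf b'>0$ and $b''$ compactly supported. Set
\begin{gather*}
v=kb(y),\qquad B(v)=b'(y),\qquad e_j=kb(j),\qquad I=[e_0,e_1],\\
\psi_k=k^{-2}B^{-1/2}u,\qquad \omega_k=B^{3/2}w,\qquad f=-iw(0).
\end{gather*}
With primes on functions of $v$ denoting $\partial_v$, system \eqref{main} becomes
\begin{equation}\label{scaled}
\partial_tw+ivw=iau,\qquad u''-qu=w,\qquad u|_{\partial I}=0,
\end{equation}
where
\[
a=\frac{B'}{B}=\frac{b''(y)}{kb'(y)^2},\qquad q=B^{-2}+B^{-1/2}(B^{1/2})''.
\]
The functions $B^{\pm1},a,q$ and all their derivatives are bounded uniformly in $k$. Also $\norm{a}_{W^{1,\infty}}\lesssim1/k$ and $|I|\ge b(1)-b(0)$. Since $\norm{g}_{H^m_k}\approx k^{m-1/2}\norm{g}_{H^m(I)}$, it suffices to prove the estimates for $u$ and $f$ in the spaces $H^m(I)$, with the explicit powers of $k$ omitted. From now on norms in $v$ are taken on $I$ unless stated otherwise, and $H^{-1}=(H^1_0)^*$. We fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

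\subsection{Spectral density function}
For real $c$ we read $1/(v-c)$ as $1/(v-c-i0)$. For $\im c\ge0$,
\begin{equation}\label{FT}
\int_\R\frac{e^{-i\xi v}}{v-c}\,dv=2\pi i\,e^{-i\xi c}\mathbf 1_{\xi<0}.
\end{equation}
Thus $1/(v-c)$ is bounded and continuous in $c$ with values in $H^{-1}(\R)$. Since $H^1\cdot H^1_0\subset H^1_0$, we get $\norm{g/(v-c)}_{H^{-1}}\lesssim\norm{g}_{H^1}$. Define
\[
R_c\Phi=\Phi''-q\Phi-\frac{a\Phi}{v-c},\qquad \cR_c\Phi=\big(R_c\Phi,\Phi(e_0),\Phi(e_1)\big),
\]
so that $\cR_c:H^1\to H^{-1}\times\C^2$. For large $\im c$, the spectral density function $\Phi(v,c)=\int_0^\infty e^{ict}u(t,v)\,dt$ satisfies
\begin{equation}\label{density}
\cR_c\Phi=\Big(\frac{f}{v-c},0,0\Big).
\end{equation}
We use \eqref{density} to define $\Phi$ wherever $\cR_c$ is invertible.

We write
\[
\cT F(t)=\check F(t)=\frac1{2\pi}\int_\R e^{-ict}F(c)\,dc,\qquad \lambda(c)=\log(0-ic)=\log|c|-\frac{i\pi}2\sign c .
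\]
Then $\cT[F_1F_2]=\check F_1*\check F_2$, $\cT[\partial_cF]=it\check F$ and $\lambda'=1/(c+i0)$. For $t>0$,
\begin{equation}\label{models}
\begin{aligned}
\cT\Big[\frac{i\lambda(c)^p}{c+i0}\Big]&=\Lambda_p,&
\cT\Big[\frac{i\lambda(c)^p}{c-z+i0}\Big]&=G_p,\\
\cT\Big[\frac{i\lambda(c)^p\lambda(c-z)}{c+i0}\Big]&=K_p,&\qquad
\cT\Big[\frac{i^{l-1}(c-z)\lambda(c-z)}{(c+i0)^l}\Big]&=J_l.
\end{aligned}
\end{equation}
All products here are boundary values from $\im c>0$. To verify \eqref{models}, use the Laplace variable $\mathsf s=-ic$. The Laplace transforms of $t^{-\eps}/\Gamma(1-\eps)$ and $(1-e^{-izt})/t$ are $\mathsf s^{\eps-1}$ and $\log(\mathsf s+iz)-\log\mathsf s$, and the integrals in \eqref{special} are convolutions.

\subsection{The logarithmic term}
The regular solution in the next lemma is a standard tool; compare \cite{WZZ}.

\begin{lemma}\label{Elemma}
There is a smooth function $\varphi_1$ on $\{|v-c|\le3\}\subset\R^2$, with $\varphi_1(c,c)=1$, such that
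\begin{equation}\label{E}
E(v,c):=\chi(v-c)\,(v-c)\,\varphi_1(v,c)\,\lambda(c-v)
\end{equation}
satisfies $R_cE=\kappa(v,c)/(v-c)$. Here $\kappa$ is smooth and supported in $|v-c|\le2$, and $\kappa(c,c)=1$. All derivatives of $\varphi_1$ and $\kappa$ are uniformly bounded.
\end{lemma}

\begin{proof}
Put $x=v-c$. We seek a solution $\varphi=x\varphi_1$ of $\varphi''=q\varphi+a\varphi_1$. With $g=\varphi'$ we have $\varphi_1=\int_0^1g(\vartheta x)\,d\vartheta$, and the equation reads
\[
g(x)=1+\int_0^x\big(a(c+x')+x'q(c+x')\big)\int_0^1g(\vartheta x')\,d\vartheta\,dx'.
\]
The $n$th power of this integral operator has norm at most $C^n/n!$ on $C([-3,3])$. The operator depends smoothly on $c$ and gains one derivative in $x$. This gives $\varphi_1$ and its bounds. Since $\partial_v\lambda(c-v)=1/(v-c)$, the identity for $R_cE$ holds with
\[
\kappa=(\chi\varphi)'+(v-c)\big[(\chi\varphi_1)'+(\chi''\varphi+2\chi'\varphi')\lambda(c-v)\big].
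\]
This function is smooth because $\chi'$ vanishes near $0$.
\end{proof}

\section{The limiting absorption principle}

The following is a version of the principle used in \cite{WZZ,Jia,Lu}. Let $\Sigma$ be the set of real $c$ for which $c/k$ is an eigenvalue of $L_k$.

\begin{proposition}\label{lap}
The operators $\cR_c$ are Fredholm of index zero, norm continuous on $\im c\ge0$, and holomorphic on $\im c>0$.
\begin{enumerate}
\item There is $k_0(b)$ such that $\norm{\cR_c^{-1}}\lesssim1$ for all $k\ge k_0$ and $\im c\ge0$. For fixed $k$ the same bound holds when $|c|$ is large.
\item For real $c$, the operator $\cR_c$ is invertible if and only if $c\notin\Sigma$. Each $e\in\Sigma$ is an interior point of $I$ with $a(e)=0$, and $\ker\cR_e$ is spanned by a function $\phi_e$ with $\phi_e(e)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in H^1_0$,
\[
\int_I|\phi'|^2+q|\phi|^2=\int_IB|(B^{-1/2}\phi)'|^2+B^{-2}|\phi|^2\gtrsim\norm{\phi}_{H^1}^2 .
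\]
Hence the Dirichlet problem for $\partial_v^2-q$ is uniformly invertible. Multiplication by $a/(v-c)$ maps $H^1$ to $H^{-1}$ with norm $O(1/k)$. It is compact, since $1/(v-c)$ is a limit of smooth functions in $H^{-1}(\R)$, and it tends to zero as $|c|\to\infty$. This proves everything except (2).

Let $c$ be real. The function $\pi_c=B^{1/2}(v-c)$ solves $\pi_c''=(q-B^{-2}+a/(v-c))\pi_c$. Therefore, if $\phi$ is smooth and supported away from $c,e_0,e_1$,
\[
\int_I|\phi'|^2+\Big(q+\frac a{v-c}\Big)|\phi|^2=\int_I\pi_c^2|(\phi/\pi_c)'|^2+B^{-2}|\phi|^2\ge\int_IB^{-2}|\phi|^2.
\]
By density, the inequality holds for all $\phi\in H_0^1$ whose extension by zero vanishes at $c$. So if $0\ne\phi\in\ker\cR_c$, then $c$ is interior and $\phi(c)\ne0$. In particular the kernel has dimension one. The imaginary part of $\la R_c\phi,\bar\phi\ra=0$ gives $a(c)|\phi(c)|^2=0$. Thus $a(c)=0$, and $w=a\phi/(v-c)$ is an eigenfunction in $L^2$. Conversely, an eigenfunction $w\in L^2$ with stream function $\phi$ satisfies $(v-c)w=a\phi$. This forces $(a\phi)(c)=0$ if $c\in I$, and so $\phi\in\ker\cR_c$.
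\end{proof}

If $\Sigma=\emptyset$, it follows that $\cR_c^{-1}$ is bounded on a strip above the real axis. By the analytic Fredholm theorem it has finitely many poles in the upper half-plane. The bound on the real axis depends only on $b$, since there are only finitely many $k<k_0$.

More generally, suppose that there are finitely many poles and that $\norm{\cR_c^{-1}}\lesssim(\im c)^{-r}$ near the real axis. We have $\norm{\Phi(c)}_{H^1}=O(1/|c|)$ at infinity, so we may shift the Laplace inversion contour to $\im c=\eps$. The residues give the growing modes $u^{\un}$, and we obtain $\cT[\Phi(\cdot+i\eps)]=e^{-\eps t}U$ on $\R$, where $U:=\mathbf 1_{t>0}u-u^{\un}$. The function $U$ decays exponentially as $t\to-\infty$. It is tempered, since $\norm{e^{-\eps t}U}_{L^2_tH^1}\lesssim\eps^{-r}$ by Plancherel's theorem. Hence, as tempered distributions,
\begin{equation}\label{inversion}
U=\cT\Phi_+,\qquad \Phi_+=\lim_{\eps\to0+}\Phi(\cdot+i\eps).
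\end{equation}
If $\Sigma=\emptyset$, then $\Phi_+$ is simply the solution of \eqref{density} for real $c$.

\section{Singularity structures}

\subsection{Reduction to divided differences}
Fix an extension operator that is bounded from $H^m(I)$ to $H^m(\R)$ for all $m\ge0$, uniformly in $k$. Let $\tilde g$ be the extension of $g$ multiplied by a cutoff with values in $[0,1]$, equal to $1$ on $I$ and supported within distance $\delta_0$ of $I$. For $g=aE(\cdot,c)|_I$ we have $|\tilde g(c)|\lesssim\delta_0^{1/2}$, because $E(c,c)=0$ and $H^1\subset C^{1/2}$. We fix $\delta_0$ so that $|\tilde g(c)|\le1/2$ for all real $c$. Then
\[
T_cP=P+\widetilde{aP}(c)E(\cdot,c)
\]
is an automorphism of $H^1$ with uniformly bounded inverse. Define
\[
D_cg(v)=\frac{g(v)-\kappa(v,c)\tilde g(c)}{v-c},\qquad v\in I.
\]
The numerator vanishes at $v=c$. By Lemma \ref{Elemma}, if $\mu=\tilde f(c)+\widetilde{aP}(c)$, then
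\begin{equation}\label{conj}
R_c(P+\mu E)-\frac f{v-c}=P''-qP-D_c(aP)-D_cf.
\end{equation}
We use the weights $\varrho_0=1$ and $\varrho_l=\la v-c\ra$ for $l\ge1$.

\begin{lemma}\label{divided}
For integers $m,l\ge0$ and $N\ge1$,
\begin{align}
\sup_{c\in\R}\norm{\la v-c\ra\partial_c^lD_cg}_{H^m}&\lesssim\norm{g}_{H^{m+l+1}},\label{D1}\\
\norm{\varrho_l\,\partial_c^lD_cg}_{L^2_cH^{N-1-l}}&\lesssim\norm{g}_{H^N}&&(l\le N),\label{D2}\\
\norm{\cT[D_cg](t)}_{H^{N-2}}&\lesssim t^{-2}\norm{g}_{H^N}&&(N\ge2,\ t\ge1).\label{D3}
\end{align}
\end{lemma}

\begin{proof}
Write $D_cg=\kappa\,\Delta+\kappa_1g$, where
\[
\Delta(v,c)=\frac{\tilde g(v)-\tilde g(c)}{v-c}=\int_0^1\tilde g'(c+\vartheta(v-c))\,d\vartheta,\qquad \kappa_1=\frac{1-\kappa}{v-c}.
\]
Since $|\partial_v^m\partial_c^l\kappa_1|\lesssim\la v-c\ra^{-1-m-l}$, the term $\kappa_1g$ satisfies all three bounds. Minkowski's inequality and $\int_0^1\vartheta^{-1/2}d\vartheta=2$ give
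\[
\norm{\partial_v^m\partial_c^l\Delta}_{L^2_v(\R)}\le2\norm{\tilde g^{(m+l+1)}}_{L^2(\R)},
\]
which proves \eqref{D1}.

Let $\hat g$ be the Fourier transform of $\tilde g$. Inserting the inversion formula into the integral for $\Delta$, we find
\[
\check\Delta(\tau,v)=\frac{i\sign\tau}{2\pi}\int_{\xi\tau>0}\hat g(\xi+\tau)e^{i\xi v}\,d\xi.
\]
On the domain of integration, $|\xi|+|\tau|=|\xi+\tau|$. Hence
\[
\norm{\partial_c^l\Delta}^2_{L^2_cH^{N-1-l}(\R)}\lesssim\iint\la\xi\ra^{-2}\la\xi+\tau\ra^{2N}|\hat g(\xi+\tau)|^2\,d\xi\,d\tau\lesssim\norm g_{H^N}^2,
\]
which proves \eqref{D2}. The same formula gives $\norm{\check\Delta(\tau)}_{H^{N-2}(\R)}\lesssim\la\tau\ra^{-2}\norm g_{H^N}$. Now \eqref{D3} follows by convolution with $\check\kappa$, which decays rapidly with values in every $W^{m,\infty}$.
\end{proof}

\subsection{The regular problem}
Let $\Omega\subset\R$ be open. For $c\in\Omega$ consider
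\[
A_cP=\Big(P''-qP-D_c(aP),\ P(e_0)+\varpi_0(c)\widetilde{aP}(c),\ P(e_1)-\ell P+\varpi_1(c)\widetilde{aP}(c)\Big).
\]
We assume that $\varpi_j$ is smooth and that $\la c-e_j\ra\partial_c^l\varpi_j$ is bounded on $\Omega$ for every $l$. Either $\ell=0$, or else $k$ is fixed, $\Omega$ is bounded and $\ell$ is evaluation at a point of $I$. Set
\[
\norm P_{X^N(\Omega)}=\sum_{l=0}^N\norm{\varrho_l\,\partial_c^lP}_{L^2(\Omega;H^{N+1-l})}.
\]

\begin{proposition}\label{regular}
Assume that $A_c:H^1\to H^{-1}\times\C^2$ has a uniformly bounded inverse on $\Omega$. For $f\in H^N$, $N\ge1$, the functions
\begin{equation}\label{Pmu}
P=A_c^{-1}\big(D_cf,-\varpi_0\tilde f(c),-\varpi_1\tilde f(c)\big),\qquad\mu=\tilde f(c)+\widetilde{aP}(c)
\end{equation}
satisfy
\begin{equation}\label{Xbound}
\norm P_{X^N(\Omega)}+\norm\mu_{H^N(\Omega)}\lesssim\norm f_{H^N}.
\end{equation}
The functions $Q_0=A_c^{-1}(0,1,0)$ and $Q_1=A_c^{-1}(0,0,1)$ are smooth, and
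\[
\norm{\partial_c^lQ_j}_{H^m}\lesssim\la c-e_j\ra\quad\text{for all }l,m.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: fixed $c$.} If $A_cP=(F,g_0,g_1)$, then for $m\ge0$ and $\varrho\in\{1,\la v-c\ra\}$,
\begin{equation}\label{elliptic}
\norm{\varrho P}_{H^{m+1}}\lesssim\norm{\varrho F}_{H^{m-1}}+\sum_j\varrho(e_j)|g_j|.
\end{equation}
For $\varrho=1$ and $m=0$ this is the hypothesis. For $\varrho=1$ and $m\ge1$ it follows by induction from $P''=qP+D_c(aP)+F$ and \eqref{D1}. For $\varrho=\la v-c\ra$, apply the Dirichlet estimate for $\partial_v^2-q$ to
\[
(\partial_v^2-q)(\varrho P)=\varrho F+\varrho D_c(aP)+2\varrho'P'+\varrho''P.
\]
The last three terms are controlled by \eqref{D1} and the unweighted bound. The boundary values satisfy $\varrho(e_j)|P(e_j)|\lesssim\varrho(e_j)|g_j|+\norm P_{H^1}$. This proves \eqref{elliptic}.

\textbf{Step 2: derivatives in $c$.} Suppose that the data $Y(c)=(F,g_0,g_1)$ are smooth in $(v,c)$. The identity
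\[
P(c')-P(c)=A_{c'}^{-1}\big[Y(c')-Y(c)-(A_{c'}-A_c)P(c)\big],
\]
together with \eqref{D1} and \eqref{elliptic}, shows inductively that $P$ is smooth. Moreover,
\[
A_c\partial_c^lP=\partial_c^lY-\sum_{n<l}\binom ln(\partial_c^{l-n}A_c)\partial_c^nP.
\]
Apply \eqref{elliptic} with $m=N-l$. By \eqref{D1} and the Sobolev embedding, the $n$th term of the sum contributes at most $C\norm{\partial_c^nP}_{H^{N+1-n}}$, even with the weight. Induction on $l\le N$ gives
\[
\norm{\varrho_l\partial_c^lP}_{H^{N+1-l}}\lesssim\sum_{n\le l}\Big(\norm{\varrho_n\partial_c^nF}_{H^{N-1-n}}+\sum_j\varrho_n(e_j)|\partial_c^ng_j|\Big).
\]
This proves the claim about $Q_j$. For smooth $f$, take the $L^2$ norm in $c$ and use \eqref{D2} to bound $P$ in $X^N(\Omega)$. The chain rule and the Sobolev embedding give
\[
\Big|\frac{d^l}{dc^l}\big[\widetilde{aP}(c)\big]\Big|\lesssim\sum_{n\le l}\norm{\partial_c^nP}_{H^{l-n+1}},
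\]
which bounds $\mu$. The case of general $f$ follows by density.
\end{proof}

\subsection{Singularities at the walls}
If $\Sigma=\emptyset$, let $\Omega=\R$. Otherwise fix $k$, and let $\Omega$ be the complement of a compact neighborhood of $\Sigma$ contained in the interior of $I$. Put $\theta_j(c)=\chi((c-e_j)/\delta)$, where $\delta>0$ is small and independent of $N$.

\begin{proposition}\label{structure}
Let $f\in H^N$, $N\ge1$. For $c\in\Omega$,
\begin{equation}\label{struct}
\Phi=P^\circ+\mu^\circ E+\sum_{j=0,1}h_j(c)\,\Phi_j,\qquad\Phi_j=Q_j+\nu_j(c)E.
\end{equation}
This decomposition does not depend on $N$ and has the following properties.
\begin{enumerate}
\item The pair $(P^\circ,\mu^\circ)$ satisfies \eqref{Xbound}.
\item The functions $Q_j,\nu_j$ are independent of $f$ and supported in $|c-e_j|\le4\delta$, and $\norm{\partial_c^lQ_j}_{H^m}+|\partial_c^l\nu_j|\lesssim1$ for all $l,m$. At $c=e_j$ we have $\nu_j=a(e_j)$, $R_c\Phi_j=0$, $\Phi_j(e_j)=1$ and $\Phi_j(e_{1-j})=0$.
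\item The function $h_j$ is supported in $|c-e_j|\le2\delta$, and
\begin{equation}\label{hexp}
h_j=\theta_j\sum_{1\le p\le n\le N}h^j_{n,p}\,(c-e_j)^n\lambda(c-e_j)^p+h_j^{\reg},\qquad h^j_{p,p}=f(e_j)a(e_j)^{p-1}.
\end{equation}
Here $|h^j_{n,p}|\lesssim\norm f_{H^N}$, and $\norm{h_j^{\reg}}_{H^s}\lesssim\norm f_{H^s}$ for $s\in\{N,N+1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the decomposition.} Split $E(e_j,c)=Z_j(c)+\varpi_j(c)$, where $Z_j=\theta_jE(e_j,\cdot)$. Then $\varpi_j$ is smooth and supported in $|c-e_j|\le2$, while $|Z_j|\lesssim\delta|\log\delta|$. With $\ell=0$,
\[
A_cP=\cR_cT_cP-(0,Z_0,Z_1)\,\widetilde{aP}(c).
\]
By Proposition \ref{lap}, $A_c^{-1}$ is bounded on $\Omega$ for small $\delta$, with a bound independent of $\delta$. Let $(P^\circ,\mu^\circ)$ and $Q_j$ be given by Proposition \ref{regular}, and set $\nu_j=\widetilde{aQ_j}(c)$. We fix $\delta\le1/4$ so small that $|Z_j\nu_j|\le1/2$ and that the intervals $|c-e_j|\le4\delta$ are disjoint and contained in $\Omega$.

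By \eqref{conj}, $P^\circ+\mu^\circ E$ solves the differential equation in \eqref{density}, and its value at $e_j$ is $Z_j\mu^\circ$. Also $R_c\Phi_j=0$. For $|c-e_j|\le4\delta$, the values of $\Phi_j$ at $e_j$ and $e_{1-j}$ are $1+Z_j\nu_j$ and $0$. Thus \eqref{struct} holds with
\begin{equation}\label{h}
h_j=-\frac{Z_j\mu^\circ}{1+Z_j\nu_j}.
\end{equation}
We may multiply $Q_j$ and $\nu_j$ by $\chi((c-e_j)/(2\delta))$ without changing \eqref{struct}. Since $E(e_j,e_j)=0$, we have $P^\circ(e_j,e_j)=0$ and $Q_j(e_j,e_j)=1$. Hence $\mu^\circ(e_j)=f(e_j)$ and $\nu_j(e_j)=a(e_j)$.

\textbf{Step 2: expansion of $h_j$.} Translate $e_j$ to $0$ and drop the index $j$. By \eqref{E}, $Z=-g(c)\,c\lambda(c)$ with $g\in C_c^\infty$ and $g(0)=1$. Therefore
\[
h=\sum_{p=1}^N\mu^\circ g^p\nu^{p-1}(c\lambda)^p+\mu^\circ\,\frac{g^{N+1}\nu^N(c\lambda)^{N+1}}{1+Z\nu}.
\]
The last fraction belongs to $W^{N,\infty}$, because $|\partial_c^l(1+Z\nu)^{-1}|\lesssim|c|^{-l}$.

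Write $\mu^\circ g^p\nu^{p-1}$ as $\theta$ times its Taylor polynomial of degree $N-1$, plus a remainder $g_p$. Hardy's inequality gives $\norm{c^{l-N}\partial_c^lg_p}_{L^2}\lesssim\norm f_{H^N}$ for $l\le N$. Since $|\partial_c^l(c\lambda)^p|\lesssim|c|^{-l}$, it follows that $\norm{g_p(c\lambda)^p}_{H^N}\lesssim\norm f_{H^N}$. Finally, $\theta c^n\lambda^p\in H^n$, so the monomials with $n>N$ can be put into $h^{\reg}$.

This proves \eqref{hexp}, with $h_{n,p}$ equal to the Taylor coefficient of order $n-p$ of $\mu^\circ g^p\nu^{p-1}$. These coefficients do not depend on $N$. If $f\in H^{N+1}$, apply the result with $N+1$ and use $\theta c^{N+1}\lambda^p\in H^{N+1}$ to obtain the bound for $s=N+1$.
\end{proof}

\subsection{Singularities at embedded eigenvalues}
In this subsection $k$ is fixed. We write $\dirac_c$ for the Dirac mass at $v=c$.

\begin{proposition}\label{local}
Let $e\in\Sigma$. On a small closed upper half-disc centered at $e$ there are continuous families $S_c:H^{-1}\to H^1$ and $\Phi_e(\cdot,c)\in H^1\setminus\{0\}$, holomorphic in the interior, with the following properties. Write $d(c)=\Phi_e(e_1,c)$, and let $\Omega_e$ be the open diameter.
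\begin{enumerate}
\item $\cR_c$ is invertible if and only if $d(c)\neq0$, and in that case
\begin{equation}\label{grushin}
\cR_c^{-1}(F,0,0)=S_cF-\frac{(S_cF)(e_1)}{d(c)}\,\Phi_e.
\end{equation}
Moreover, $(S_e\dirac_e)(e_1)\ne0$.
\item On $\Omega_e$ we have $S_c(f/(v-c))=P_e+\mu_eE$, where $(P_e,\mu_e)$ satisfies \eqref{Xbound} for all $N\geq 1$. Also $\Phi_e=Q_e+\nu_eE$ with smooth $Q_e,\nu_e$.
\item The functions $d(c)$ and $W_k(c/k)$ are smooth up to $\Omega_e$ and vanish at $e$ to the same order $r_e$. If $r_e<\infty$, then $d(c)/(c-e)^{r_e}$ has a nonzero limit as $c\to e$ with $\im c\ge0$. Otherwise $d(c)=O(|c-e|^M)$ for all $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $v_*\ne e$ with $\phi_e(v_*)\ne0$, and put
\[
\cR_c'\Phi=\big(R_c\Phi,\Phi(e_0),\Phi(e_1)-\Phi(v_*)\big).
\]
Since $a(e)=0$, the equation $R_e\Phi=0$ has smooth coefficients. Its solutions vanishing at $e_0$ are therefore multiples of $\phi_e$. So $\cR'_e$ is injective, and $\cR_c'$ is invertible for $c$ near $e$. Set $S_cF=(\cR_c')^{-1}(F,0,0)$ and $\Phi_e=(\cR_c')^{-1}(0,0,1)$.

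Every element of $\ker\cR_c$ is a multiple of $\Phi_e$. This gives the criterion in (1), and \eqref{grushin} is then immediate. If $(S_e\dirac_e)(e_1)=0$, then $S_e\dirac_e\in H^1_0$. The symmetry of $R_e$ would give $\phi_e(e)=\la R_eS_e\dirac_e,\phi_e\ra=0$, which is false.

For (2), shrink the disc so that it avoids $e_0,e_1,v_*$. Apply Proposition \ref{regular} and \eqref{conj} to $A_c=\cR_c'T_c$. Here $\ell P=P(v_*)$, $\varpi_0=E(e_0,c)$ and $\varpi_1=E(e_1,c)-E(v_*,c)$.

The functions $d(c)$ and $\partial_v\Phi_e(e_0,c)$ are holomorphic and continuous up to $\Omega_e$; for the second one, use that the equation is regular near $e_0$. By (2) they are smooth on $\Omega_e$. Boundary regularity for harmonic functions shows that they are smooth up to $\Omega_e$. By the Cauchy--Riemann equations, their Taylor series at $e$ are series in $c-e$. The second function does not vanish at $e$, by uniqueness for the initial value problem. Since $W_k(c/k)$ is a constant multiple of $d(c)/\partial_v\Phi_e(e_0,c)$, (3) follows.
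\end{proof}

\section{Proof of the main theorems}

\subsection{Technical lemmas}
By \eqref{E} and Lemma \ref{logFT}, $\check E(\tau,v)=e^{-iv\tau}\fe(\tau,v)$, where
\begin{equation}\label{symbol}
|\partial_v^m\partial_\tau^l\fe|\lesssim\la\tau\ra^{-2-l},\qquad \fe(\tau,v)\sim\sum_{n\ge2}\fe_n(v)\tau^{-n}\quad(\tau\to+\infty),\qquad \fe_2=-i.
\end{equation}
As $\tau\to-\infty$, $\fe$ decays rapidly. These statements hold with all derivatives, uniformly in $v\in\R$. For a function $\mu(c)$ we have
\begin{equation}\label{muE}
\cT[\mu E](t,v)=e^{-ivt}\int e^{iv\xi}\,\fe(t-\xi,v)\,\check\mu(\xi)\,d\xi.
\end{equation}

We use the Calder\'on--Vaillancourt theorem \cite{CV}: a symbol with bounded derivatives of all orders defines a bounded operator on $L^2(\R)$, with norm controlled by finitely many of these bounds. Consequently, if $\fm(\xi)>0$, $|\partial^l\fm|\lesssim\fm$ and $|\partial_v^m\partial_\xi^l\varsigma|\lesssim\fm$ for all $l,m$, then
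\begin{equation}\label{CV}
\Big\|\int e^{iv\xi}\varsigma(\xi,v)\check\mu(\xi)\,d\xi\Big\|_{L^2(\R)}\lesssim\norm{\fm\check\mu}_{L^2}.
\end{equation}

\begin{lemma}\label{regint}
Let $N\ge1$, $s\ge0$ and $t\ge1$.
\begin{enumerate}
\item For $1\le l\le N$, $\norm{\check P(t)}_{H^{N+1-l}}\lesssim t^{-l}\norm P_{X^N(\R)}$.
\item Let $Q$ be smooth and compactly supported in $c$, with values in $H^m$. If $|\check h(\tau)|\le\la\tau\ra^{-s}$, then $\norm{\cT[hQ](t)}_{H^m}\lesssim t^{-s}$.
\item For $\mu\in H^N(\R)$ there are functions $\alpha_n(v)$ with $\norm{\alpha_n}_{H^{N+2-n}}\lesssim\norm\mu_{H^N}$ such that
\[
\Big\|\cT[\mu E]-e^{-ivt}\sum_{n=2}^{N+1}\frac{\alpha_n}{t^n}\Big\|_{H^1}\lesssim t^{-N-1}\norm\mu_{H^N}+t^{-s}\Big\|\frac{\la\xi\ra^s\check\mu(\xi)}{\la t-\xi\ra}\Big\|_{L^2_\xi}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use
\[
t^l|\partial_v^m\check P|\le\norm{\partial_c^l\partial_v^mP}_{L^1_c}\lesssim\norm{\la v-c\ra\partial_c^l\partial_v^mP}_{L^2_c}
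\]
and take the $L^2$ norm in $v$. Part (2) holds because $\check Q$ decays rapidly in $H^m$.

For (3), put
\[
p_n(\xi,v)=\sum_{m=2}^n\binom{n-1}{m-1}\fe_m(v)\xi^{n-m},\qquad\alpha_n=\int e^{iv\xi}p_n\check\mu\,d\xi.
\]
Thus $\alpha_n$ is a differential operator of order $n-2$ applied to $\mu$. Consider $\varsigma=\fe(t-\xi,v)-\sum_{n=2}^{N+1}t^{-n}p_n$. For $|\xi|\le t/2$, \eqref{symbol} and Taylor's formula for $(t-\xi)^{-m}$ bound $\varsigma$ and all its derivatives by $Ct^{-N-2}\la\xi\ra^N$. For $|\xi|\ge t/2$ they are bounded by $C\la t-\xi\ra^{-2}+Ct^{-N-1}\la\xi\ra^{N-1}$. A derivative in $v$ of \eqref{muE} costs a factor $\la t-\xi\ra$. We conclude by \eqref{CV} with
\[
\fm(\xi)=t^{-N-1}\la\xi\ra^N+t^{-s}\la\xi\ra^s\la t-\xi\ra^{-1}.\qedhere
\]
\end{proof}

The next lemma treats the merging of the singularity at $c=v$ with a fixed singularity at a point of $I$, which we translate to $0$. Call a smooth function $g$ on $I\times\R$ an \emph{amplitude} if, for some $M$, $\norm{\partial_c^lg(\cdot,c)}_{H^m}\lesssim\la c\ra^{M-l}$ for all $l,m$. Fix $p_0\ge0$, and assume that $0\in\partial I$ if $p_0\ge1$. Let $\cM_l$ be the class of functions
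\[
F=\sum_{p=0}^{p_0}\lambda(c)^p\big(g_p(v,c)+g_p^*(v,c)\lambda(c-v)\big),
\]
where $g_p,g_p^*$ are amplitudes divisible by $c^{(p-l)_+}$, and $g_p^*$ is supported in $|v|\le3$.

\begin{lemma}\label{layer}
Let $F\in\cM_0$, with $g_p^*(v,v)=0$ for all $p$. Then for $t\ge1$,
\begin{align*}
\check F=\sum_{n=2}^{N+1}t^{-n}\Big[&\sum_{p=0}^{\min(n-2,\,p_0-1)}\big(\beta_{n,p}(v)\log^pt+\gamma_{n,p}(v)K_p(t,v)\big)\\
&+\sum_{p=0}^{p_0}\eta_{n,p}(v)\,\partial_t^{(p+1-n)_+}G_p(t,v)\Big]+O_{H^1}(t^{-N-1}).
\end{align*}
The coefficients are bounded in every $H^m$, and $\gamma_{n,p},\eta_{n,p}$ are supported in $|v|\le3$. The constants depend on $F$ only through the bounds on the amplitudes.
\end{lemma}

\begin{proof}
Let $F\in\cM_l$ and $v\ne0$. The derivative in $c$ of the $p$th summand is
\[
\lambda(c)^p\big(\partial_cg_p+\partial_cg_p^*\,\lambda(c-v)\big)+\frac{p\lambda(c)^{p-1}}{c+i0}\big(g_p+g_p^*\lambda(c-v)\big)+\frac{\lambda(c)^pg_p^*}{c-v+i0}.
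\]
The first term lies in $\cM_{l+1}$. So does the second if $p>l$. If $1\le p\le l$, the second term equals, modulo $\cM_{l+1}$,
\begin{equation}\label{mod1}
\frac{p\lambda(c)^{p-1}}{c+i0}\big(g_p(v,0)+g_p^*(v,0)\lambda(c-v)\big).
\end{equation}
In the third term write $g_p^*=c^{(p-l)_+}\big(\eta(v)+(c-v)g^\sharp(v,c)\big)$, where $g^\sharp$ is an amplitude. Modulo $\cM_{l+1}$, that term equals
\begin{equation}\label{mod2}
\eta(v)\,\frac{c^{(p-l)_+}\lambda(c)^p}{c-v+i0}.
\end{equation}

Starting from $F\in\cM_0$, apply the identity $\check F=(it)^{-1}\cT[\partial_cF]$ repeatedly, and remove the terms \eqref{mod1} and \eqref{mod2} at each step. The step from $\cM_{n-1}$ to $\cM_n$ gives, by \eqref{models}, the stated terms of order $t^{-n}$. For $n=1$ there are no such terms, because $g_p^*(v,v)=0$. After $N+1$ steps the error is $(it)^{-N-1}\check F_1$ with $F_1\in\cM_{N+1}$.

It remains to show that $\norm{\check F_1(t)}_{H^1}\lesssim1$. The function $\chi(c/10)F_1$ belongs to $L^1_cL^2_v$. A sufficiently high $c$-derivative of $(1-\chi(c/10))F_1$ also belongs to $L^1_cL^2_v$. Hence $\norm{\check F_1(t)}_{L^2}\lesssim1$. Finally, $\partial_vF_1$ is an element of $\cM_{N+1}$ plus terms of the form \eqref{mod2}. The transforms of the latter are bounded in $L^2$ by Lemma \ref{GK}.
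\end{proof}

\subsection{Proof of Theorem \ref{profiles}}
\textbf{Step 1: definition of the profiles.} We split \eqref{muE} as $\cT[\mu E]=e^{-ivt}\cA\mu+\cB\mu$, where
\begin{align*}
\cA\mu&=\int e^{iv\xi}\Big(1-\chi\Big(\frac{4(t-\xi)}t\Big)\Big)\fe(t-\xi,v)\,\check\mu(\xi)\,d\xi,\\
\cB\mu&=\int e^{-iv\tau}\chi\Big(\frac{4\tau}t\Big)\fe(\tau,v)\,\check\mu(t-\tau)\,d\tau.
\end{align*}
With the notation of Proposition \ref{structure}, define
\[
\alpha=t^2\cA\Big(\mu^\circ+\sum_jh_j\nu_j\Big),\qquad \beta^j=t^2e^{ie_jt}\big(\cT[h_jQ_j]+\cB(h_j\nu_j)+V_j\big),
\]
where $V_0=\cT P^\circ+\cB\mu^\circ$ and $V_1=0$. Then \eqref{three} follows from \eqref{inversion} and \eqref{struct}. These definitions do not involve $N$. We normalize $\norm f_{H^N}=1$.

\textbf{Step 2: the regular terms.} In $\cA$ we have $|t-\xi|\ge t/4$, so the symbol is $O(t^{-2})$. In $\cB$ we have $|\tau|\le t/2$. Hence, after at most $N$ derivatives in $v$, the symbol is bounded by
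\[
C\la\tau\ra^{N-2}\lesssim t^{-2}\la t-\tau\ra^N.
\]
By \eqref{CV},
\[
\norm{\cA\mu}_{H^N}+\norm{\cB\mu}_{H^N}\lesssim t^{-2}\norm\mu_{H^N}.
\]
This applies to $\mu^\circ$ and to $h_j^{\reg}\nu_j$. By \eqref{hexp} and Lemma \ref{logFT}, $|\check h_j(\tau)|\lesssim\la\tau\ra^{-2}$. So $\cT[h_jQ_j]=O(t^{-2})$ in $H^N$, by Lemma \ref{regint}(2).

Lemma \ref{regint}(1) gives $\norm{\cT P^\circ}_{H^{N-1}}\lesssim t^{-2}$. To gain the last derivative, we use the equation
\[
\partial_v^2P^\circ=qP^\circ+D_c(aP^\circ)+D_cf.
\]
By \eqref{D1} and \eqref{Xbound}, $\la v-c\ra\partial_c^2[D_c(aP^\circ)]$ is bounded in $L^2_cH^{N-2}$. As in Lemma \ref{regint}(1), the transform of $D_c(aP^\circ)$ is therefore $O(t^{-2})$ in $H^{N-2}$. The same holds for $D_cf$ by \eqref{D3}. Hence $\norm{\cT P^\circ}_{H^N}\lesssim t^{-2}$.

\textbf{Step 3: the singular terms.} It remains to estimate $\cA\mu$ and $\cB\mu$ for
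\[
\mu=\nu_j\theta_j\,(c-e_j)^n\lambda(c-e_j)^p,\qquad1\le p\le n.
\]
By Lemma \ref{logFT}, $\check\mu(\xi)=e^{-ie_j\xi}\varsigma_0(\xi)$, where $|\partial^l\varsigma_0|\lesssim\la\xi\ra^{-2-l}$ and $\varsigma_0$ decays rapidly as $\xi\to-\infty$. Both $t^2\cA\mu$ and $t^2e^{ie_jt}\cB\mu$ are then integrals of the type in Lemma \ref{conormal}, with $e=e_j$. For $\cB$, and for $\cA$ in the region $|\xi|\le2t$, this follows from \eqref{symbol} and the supports of the cutoffs. For $|\xi|\ge2t$, one of the factors $\varsigma_0(\xi)$ and $\fe(t-\xi,v)$ decays rapidly in $|\xi|$.

Choose $\eps>0$ with $\sigma+\eps<3/2$. Since $\rho\lesssim\rho_{e_j}$, Lemma \ref{conormal} bounds each weighted derivative in \eqref{threebound} by $C\la v-e_j\ra^{-1}\rho_{e_j}^{1-\sigma-\eps}$. This function is bounded in $L^2$, uniformly in $t$. Thus \eqref{threebound} holds.

\textbf{Step 4: the limits.} The operators $t^2\cA$ are uniformly bounded on $L^2$, and their symbols tend locally uniformly to $-i$. Hence
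\begin{equation}\label{alphalimit}
\alpha\to-i\Big(\mu^\circ+\sum_jh_j\nu_j\Big)\quad\text{in }L^2(I).
\end{equation}
If $f\in H^3$, then $\norm{V_0}_{L^2}\lesssim t^{-3}$, by Lemma \ref{regint}(1) and \eqref{CV}. By density, $t^2V_0\to0$ in $L^2$ for all $f\in H^2$. By \eqref{hexp}, Lemma \ref{logFT} and the Riemann--Lebesgue lemma,
\[
t^2e^{ie_jt}\check h_j(t)\to if(e_j),\qquad t^2e^{ie_jt}\cT[h_j\nu_j](t)\to if(e_j)\nu_j(e_j).
\]
Dominated convergence in the convolutions defining $\beta^j$ gives $\beta^j\to if(e_j)\Phi_j(\cdot,e_j)$. In the original variables this limit is $\omega_0(j)b'(j)^{-2}\phi^j$. \qed

\subsection{Proof of Theorem \ref{expansion}}
Insert \eqref{struct} and \eqref{hexp} into \eqref{inversion}. First let $s\in\{N,N+1\}$. By Lemma \ref{regint}(1) and (2), $\cT P^\circ$ and $\cT[h_j^{\reg}Q_j]$ are $O(t^{-s}\norm f_{H^s})$ in $H^1$. Lemma \ref{regint}(3) expands $\cT[(\mu^\circ+\sum_jh_j^{\reg}\nu_j)E]$ with the same error. The remaining terms are
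\begin{equation}\label{singterms}
h^j_{n,p}\,\cT\big[\theta_j\,(c-e_j)^n\lambda(c-e_j)^p\,\Phi_j\big],\qquad1\le p\le n\le N.
\end{equation}
Translating $e_j$ to $0$ produces the factor $e^{-ie_jt}$, and Lemma \ref{layer} then applies with $p_0=N$. We include the terms containing $G_0$ in $\alpha_n$. This proves \eqref{exp}--\eqref{Psi}, the bounds on the coefficients, and \eqref{rem} for $s\in\{N,N+1\}$. The linear map $\omega_0\mapsto\cE_N(t)$ is the same in both cases, so interpolation gives \eqref{rem} for all $s\in[N,N+1]$. The bound \eqref{Psibound} follows from Lemma \ref{GK}.

For (3), let $v$ range over a compact subset of the interior of $I$. The singularities $c=e_j$ and $c=v$ in \eqref{singterms} can then be separated by a smooth partition of unity, and Lemma \ref{logFT} applies to each of them. The singularity at $c=v$ contributes $e^{-ivt}$ times a series in $t^{-2},t^{-3},\dots$. The singularity at $c=e_j$ contributes the asymptotic series
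\[
h^j_{n,p}\,e^{-ie_jt}\sum_{l\ge0}\frac{\partial_c^l\Phi_j(v,e_j)}{l!}\,i^{n+l}\Lambda_p^{(n+l+1)}(t).
\]
The function $t^{n+l+1}\Lambda_p^{(n+l+1)}$ is a polynomial in $\log t$ of degree $p-1$. This proves \eqref{outer}. It also shows that the largest power of the logarithm at a given order arises only from $l=0$ and $n=p$. The leading term of $\Lambda_p^{(p+1)}$ is $p\,p!\,t^{-p-1}\log^{p-1}t$. By \eqref{hexp}, the corresponding term of $u$ is
\[
p\,p!\;w(0,e_j)\,\big(ia(e_j)\log t\big)^{p-1}\,t^{-p-1}e^{-ie_jt}\,\Phi_j(v,e_j).
\]
Returning to the original variables gives \eqref{toplog}. \qed

\subsection{Proof of Theorem \ref{embedded}}
\textbf{Step 1: the representation formula.} Assume that all orders are finite. By Proposition \ref{local}, each $e\in\Sigma$ is isolated among the points of the closed upper half-plane at which $\cR_c$ is not invertible. Moreover, $\norm{\cR_c^{-1}}\lesssim|c-e|^{-r_e}$ near $e$. Hence $\Sigma$ and the set of poles are finite, and \eqref{inversion} holds.

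Choose cutoffs $\theta_e\in C_c^\infty(\Omega_e)$ with disjoint supports, equal to $1$ near $e$. For real $c\notin\Sigma$, \eqref{grushin} gives
\begin{equation}\label{embdec}
\Phi=\Big(1-\sum_e\theta_e\Big)\Phi+\sum_e\Big[\theta_e(P_e+\mu_eE)+\frac{g_e(c)}{(c-e)^{r_e}}\Phi_e\Big].
\end{equation}
Here $g_e=-\theta_e(c-e)^{r_e}d^{-1}\,(P_e+\mu_eE)(e_1,c)$ satisfies $\norm{g_e}_{H^{N+r}}\lesssim\norm f_{H^{N+r}}$. We cut off $Q_e$ and $\nu_e$ outside the support of $\theta_e$.

We claim that \eqref{embdec} represents $\Phi_+$ if $(c-e)^{-r_e}$ is read as $(c-e+i0)^{-r_e}$. Fix $v\notin\Sigma$. The difference of the two distributions is supported in $\Sigma$, so its transform is an exponential polynomial with real frequencies. Now $U(\cdot,v)$ decays exponentially as $t\to-\infty$. The right side of \eqref{embdec} is an $L^2$ function of $c$ plus multiples of $\theta_e(c-e+i0)^{-l}$, whose transforms decay rapidly as $t\to-\infty$. The exponential polynomial therefore belongs to $L^2(-\infty,0)$, and so it vanishes.

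\textbf{Step 2: the expansion.} Normalize $\norm f_{H^{N+r}}=1$. Since $r\ge1$, the terms $(1-\sum_e\theta_e)\Phi$ and $\theta_e(P_e+\mu_eE)$ are expanded as in Theorem \ref{expansion}, with error $O(t^{-N-1})$. In the last term of \eqref{embdec}, translate $e$ to $0$ and write
\[
g_e=\theta_e\sum_{l=1}^{r_e}h_lc^{r_e-l}+g,\qquad g(0)=\dots=g^{(r_e-1)}(0)=0,
\]
with constants $h_l$. Hardy's inequality gives $h:=g/c^{r_e}\in H^N$. We have $(i\partial_\tau)^{r_e}\check h=\check g$ and $\la\tau\ra^{N+r_e}\check g\in L^2$. Also $\check h$ and its derivatives vanish at infinity. Integrating $r_e$ times from $\pm\infty$ and using the Cauchy--Schwarz inequality, we obtain
\[
|\check h(\tau)|\lesssim\la\tau\ra^{-N-1/2}.
\]
The same bound holds for $\cT[h\nu_e]$. Lemma \ref{regint}(2) and (3), with $s=N+1/2$, now expand $\cT[h\Phi_e]$ with the error \eqref{rememb}.

It remains to treat $(c+i0)^{-l}\theta_e\Phi_e$ for $l\le r_e$. We have $\theta_e\Phi_e=g_0+g^*_0\,(c-v)\lambda(c-v)$ with amplitudes $g_0,g_0^*$. Subtract from $g_0$ and $g_0^*$ their Taylor polynomials of degree $l-1$ at $c=0$. By \eqref{models}, the polynomials give the terms \eqref{embterm}. The rest satisfies the hypotheses of Lemma \ref{layer} with $p_0=0$, so it contributes only to the $\alpha_n$ and to the error. This proves (1).

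\textbf{Step 3: infinite order.} Let $r_e=\infty$. By Proposition \ref{local}(1) and density, there is a smooth $F$ with $(S_eF)(e_1)\ne0$. Take $f=(v-e)F$. By \eqref{grushin}, $d(c)\Phi(c)$ has a nonzero limit as $c\to e$. Suppose that $u$ is a finite sum of modes plus a polynomially bounded function. Then its Laplace transform satisfies $\norm{\Phi(e+i\eps)}_{L^2}=O(\eps^{-M})$ for some $M$. This is impossible, because $d$ vanishes to infinite order. \qed

\subsection{Proof of Theorem \ref{optimal}}
\textbf{Step 1: the weight.} Suppose that a decomposition as in (1) exists. Its wall profiles are bounded in $H^1$, so $e^{ivt}\beta^j\rightharpoonup0$ in $L^2$. Hence its profile $\alpha$ has the same weak limit as $t^2e^{ivt}U$, namely the limit $\alpha_\infty$ in \eqref{alphalimit}. By weak lower semicontinuity, $|v-e_j|^{1/2}\alpha_\infty''\in L^2$ near $e_j$. On the other hand, \eqref{hexp} shows that near $e_j$,
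\[
\alpha_\infty''+\frac{if(e_j)a(e_j)}{v-e_j}\in L^2.
\]
These two statements are incompatible when $f(e_j)a(e_j)\ne0$.

\textbf{Step 2: removing the terms of the expansion.} To treat both parts of (2), set $s=N+1/2$ in the embedded case. Enlarging $\eps$, we may assume that it is nonincreasing and that $\eps(t)\ge t^{-1/4}$. Suppose that every datum has an expansion with error $O(\eps(t)t^{-s})$ in $L^2$. Take $\zeta(v)$ and $\theta(c)$ smooth and compactly supported in the interior of $I$, and set
\[
Y=\check\theta*\la U,\zeta\ra=\cT\big[\theta\la\Phi_+,\zeta\ra\big].
\]

We pair each term of the expansion with $\zeta$. The terms containing $\alpha_n$ give $O(t^{-N-2})$. For the others we use \eqref{models}. Integration in $v$ removes the singularity at $c=v$ and leaves only the fixed one. So a wall term gives $e^{-ie_jt}\varsigma(t)$, where $|\partial^l\varsigma|\lesssim t^{-l}$ for all $l$. Its convolution with $\check\theta$ decays rapidly, because $\theta$ is divisible by every power of $c-e_j$. A term of \eqref{embterm} gives $e^{-iet}$ times a polynomial of degree less than $r$, up to a rapidly decaying error.

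In the embedded case, translate an eigenvalue of order $r$ to $0$, and take $\theta$ supported near $0$ with $\theta(0)=1$. In both cases we obtain
\begin{equation}\label{Y}
Y(t)=p(t)+O\big(\eps(t/2)t^{-s}\big)\qquad(t\to\infty),
\end{equation}
where $p$ is a polynomial of degree less than $r$, and $p=0$ if $\Sigma=\emptyset$. Below we write $R_c^{-1}F=\cR_c^{-1}(F,0,0)$.

\textbf{Step 3: no embedded eigenvalues.} By \eqref{Y} and the uniform boundedness principle,
\[
|Y(T)|\lesssim\eps(T/2)T^{-s}\norm f_{H^s}.
\]
Take $f=e^{iTv}$. Then $\norm f_{H^s}\lesssim T^s$, so $Y(T)\to0$. But \eqref{FT} shows that $e^{iT(v-c)}/(v-c)\to2\pi i\,\dirac_c$ in $H^{-1}$, uniformly in $c$. Thus
\[
Y(T)\to i\int\theta(c)\,\la R_c^{-1}\dirac_c,\zeta\ra\,dc.
\]
The function $R_c^{-1}\dirac_c$ is nonzero and continuous in $c$. We can therefore choose $\zeta$ and $\theta$ so that the limit is nonzero, a contradiction.

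\textbf{Step 4: embedded eigenvalues.} Take a real nonzero $\vartheta\in C_c^\infty(1,2)$, and put
\[
g(x)=\int e^{ix\xi}\vartheta(\xi)\,d\xi,\qquad \mathcal L_T(f)=\int\vartheta(t/T)\,(i\partial_t)^rY(t)\,dt.
\]
Integration by parts, \eqref{Y} and the uniform boundedness principle give
\[
|\mathcal L_T(f)|\lesssim\eps(T/2)T^{1/2-N-r}\norm f_{H^{N+r}}.
\]
Take $f=g(Tv)$. Then $\norm f_{H^{N+r}}\lesssim T^{N+r-1/2}$, so $\mathcal L_T(f)\to0$.

By Proposition \ref{local}, the family $\Pi_c=c^rR_c^{-1}$ is norm continuous near $0$, and $\Pi_0\dirac_0\ne0$. The substitution $c=x/T$ gives
\[
\mathcal L_T(f)=\frac1{2\pi}\int\overline{g(x)}\,\theta(x/T)\Big\la\Pi_{x/T}\frac{g(Tv)}{v-x/T},\zeta\Big\ra dx.
\]
By \eqref{FT}, the Fourier transform of $g(Tv)/(v-x/T)$ is uniformly bounded, and it equals $2\pi i\,g(x)e^{-i\xi x/T}$ for $\xi<T$. So this distribution converges boundedly in $H^{-1}$ to $2\pi i\,g(x)\dirac_0$. Therefore
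\[
\mathcal L_T(f)\to i\norm g_{L^2}^2\la\Pi_0\dirac_0,\zeta\ra.
\]
This limit is nonzero for a suitable $\zeta$, which is again a contradiction. \qed

\appendix
\section{Fourier estimates with logarithms}

\begin{lemma}\label{logFT}
Let $g\in C_c^\infty(\R)$ and $1\le p\le n$. The function $\varsigma=\cT[g\,c^n\lambda^p]$ decays rapidly as $\tau\to-\infty$, and
\[
\varsigma(\tau)\sim\sum_{l\ge0}\frac{g^{(l)}(0)}{l!}\,i^{n+l}\Lambda_p^{(n+l+1)}(\tau)\qquad(\tau\to+\infty).
\]
These statements can be differentiated in $\tau$, and they are uniform for $g$ in bounded subsets of $C_c^\infty$. In particular, $|\partial^l\varsigma|\lesssim\la\tau\ra^{-2-l}$.
\end{lemma}

\begin{proof}
Subtract from $g$ the product of $\chi$ and a Taylor polynomial of $g$ of high degree. After multiplication by $c^n\lambda^p$, the remainder has compact support and as many continuous derivatives as we wish. For each monomial, all sufficiently high derivatives of $(1-\chi)c^m\lambda^p$ are integrable. So $\cT[\chi c^m\lambda^p]$ differs from $\cT[c^m\lambda^p]$ by a rapidly decaying function on $|\tau|\ge1$. The Laplace transform formula behind \eqref{models} gives $\cT[c^m\lambda^p]=i^m\Lambda_p^{(m+1)}$ for $\tau>0$, and $\cT[c^m\lambda^p]=0$ for $\tau<0$. A derivative in $\tau$ corresponds to multiplication by $-ic$, so the same argument applies to derivatives. The last bound holds because $\tau^{-n-1}\log^{p-1}\tau\lesssim\tau^{-2}$ for $\tau\ge2$ and $p\le n$.
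\end{proof}

\begin{lemma}\label{conormal}
Let $t\ge1$, $e\in\R$ and $\rho_e=\min(1,|v-e|+1/t)$. Suppose that
\[
|\partial_v^m\partial_\tau^l\varsigma(\tau,v)|\lesssim\la\tau\ra^{-2-l}\la\tau/t\ra^{-M}\quad\text{for all }l,m,M.
\]
Then $V(v)=\int e^{\pm i(v-e)\tau}\varsigma(\tau,v)\,d\tau$ satisfies, for $m\ge1$ and $\eps>0$,
\[
|V|\lesssim\la v-e\ra^{-1},\qquad|\partial_v^mV|\lesssim\la v-e\ra^{-1}\rho_e^{1-m-\eps}.
\]
\end{lemma}

\begin{proof}
Decompose the integral smoothly into dyadic pieces $\la\tau\ra\approx2^n$, $n\ge0$. By integration by parts, the $n$th piece contributes at most
\[
C\,2^{n(m-1)}\la2^n(v-e)\ra^{-M}\la2^n/t\ra^{-M}
\]
to $|\partial_v^mV|$. Summing over $n$ with $M$ large gives both bounds.
\end{proof}

\begin{lemma}\label{GK}
For $t\ge1$ and integers $l,p\ge0$,
\[
\norm{\partial_t^lG_p(t,\cdot)}_{L^2(-3,3)}\lesssim1,\qquad\norm{K_p(t,\cdot)}_{L^2(-3,3)}\lesssim(1+\log t)^p.
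\]
\end{lemma}

\begin{proof}
We use \eqref{models} and split each transform with the cutoff $\chi(c/10)$. For $\partial_t^lG_p$, the part with $|c|\ge10$ is bounded, by integration by parts. The other part equals
\[
e^{-izt}\int_{-\infty}^te^{iz\xi}\check g(\xi)\,d\xi,\qquad g=\chi(c/10)(-ic)^l\lambda(c)^p.
\]
By Plancherel's theorem, its $L^2$ norm in $z$ is at most $\norm g_{L^2}$. For $0<|z|\le3$, the same splitting gives
\begin{align*}
|K_p(t,z)-\lambda(-z)\Lambda_p(t)|&\lesssim1+\big|\log|z|\big|+\int_{|c|\le20}|\lambda(c)|^p\,\frac{|\lambda(c-z)-\lambda(-z)|}{|c|}\,dc\\
&\lesssim\big(1+\big|\log|z|\big|\big)^{p+2}.
\end{align*}
The last function and $\lambda(-z)$ belong to $L^2(-3,3)$, which proves the second bound.
\end{proof}

\end{document}
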